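\documentclass[abstract=true, DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathrm B}
\newcommand{\A}{\mathrm A}
\newcommand{\K}{\mathrm K}
\newcommand{\Kbar}{\overline{\mathrm K}}
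\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{A rational model for the fiberwise transfer in cyclic homology and A-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

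\begin{document}

\maketitle

\begin{abstract}
Naef and Stoll showed that the Hochschild homology transfer of Sullivan algebras is a rational model for the fiberwise THH transfer.
We make their theorem equivariant for the circle action, under weaker hypotheses.
This proves their conjecture on the fiberwise transfer in negative cyclic homology, and leads to a proof of their conjectural formula for the cyclic Euler characteristic.
We then obtain a rational model for the whole fiberwise A-theory transfer, in terms of the cyclic transfer, the Euler characteristic of the fiber, and Borel classes.
For THH we also give a model with integer coefficients and no hypothesis on the base or on the target fibration, using twisted Hochschild homology.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f \colon X \to Y$ be a map of spaces over a base $B$, and assume that the homotopy fibers of $f$ are finitely dominated.
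For every $b \in B$, restriction along $X_b \to Y_b$ is an exact functor between the $\infty$-categories of compact parametrized spectra.
Every spectrum-valued invariant of stable $\infty$-categories therefore has a \emph{fiberwise transfer} $f^*$, which is a map of parametrized spectra over $B$.
We consider three invariants, related by natural maps
\[ \A(-) \longrightarrow \HC^-(-;\QQ) \longrightarrow \THH(-)_\QQ . \]
The first is Waldhausen's algebraic K-theory of spaces and the last is rationalized topological Hochschild homology.
The middle one, rational negative cyclic homology, is the homotopy fixed point spectrum of the action of the circle group $\TT$ on the last.
The A-theory transfer has the most geometric content.
For $Y = B$ it yields the parametrized Euler characteristic, which by Dwyer--Weiss--Williams \cite{DWW} obstructs replacing a fibration by a bundle of compact manifolds.

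Naef and Stoll \cite[Theorem~A]{NS1} found a rational model for the fiberwise THH transfer when the fibers of $f$ and of $Y \to B$ are simply connected.
They made it explicit in \cite{NS2}, and used it in \cite{NS3} to show that the Becker--Gottlieb transfer is not functorial.
Their identification does not involve the circle action.
As a step towards A-theory, they stated the analogs for $\HC^-$ as \cite[Conjecture~B]{NS1} and \cite[Conjecture~C]{NS2}.
We prove both conjectures, and then model the A-theory transfer itself.

\subsection*{Main results}

We work in the generality of \cite{NS1}.
Fix a group $G$, possibly trivial, and a map $B \to \B G$ such that the fibers of $X$, $Y$, and $B$ over $\B G$ are nilpotent and of finite rational type.
Let $\kk \to R \xrightarrow{\phi} S$ be cofibrations of $G$-equivariant commutative differential graded algebras (\emph{cdgas}) that model $X \to Y \to B$.
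There is a contravariant functor $\Psi$ from equivariant $\kk$-modules to parametrized spectra over $B$, due to Braunack-Mayer \cite{Bra} for $G = 1$ and to Naef--Stoll in general.
A diagram $M$ of modules \emph{models} a diagram $E$ of parametrized spectra if $\Psi(M) \simeq E_\QQ$.
We write $\phi^*$ for Keller's transfer \cite{Kel} on the Hochschild complex $\HH_\kk$ and on the cyclic complex $\HC_\kk$.
The superscript $\rev$ inverts a circle action.

\begin{introtheorem}[see Theorem~\ref{thm:equivariant}] \label{intro:A}
Assume that the fibers of $f$ and of $Y \to B$ are connected, and that the fiber of $f$ is finitely dominated.
Then there is a commutative square of parametrized spectra over $B$ with $\TT$-action
\[
\begin{tikzcd}
\THH_B(Y)_\QQ \rar{f^*} \dar[swap]{\kappa_Y} & \THH_B(X)_\QQ \dar{\kappa_X} \\
\Psi(\HH_\kk(R))^\rev \rar{\Psi(\phi^*)} & \Psi(\HH_\kk(S))^\rev .
\end{tikzcd}
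\]
The map $\kappa_Y$ is an equivalence if and only if the fiber of $Y \to B$ is simply connected, and likewise for $\kappa_X$.
\end{introtheorem}

Forgetting the action recovers the main theorem of \cite{NS1}.
The fiber of $f$ no longer has to be simply connected.
For example, the theorem gives a model for the transfer of a circle bundle $X \to Y$, as long as both spaces have simply connected fibers over $B$.

\begin{introtheorem}[see Corollary~\ref{cor:HC} and Theorem~\ref{thm:Euler}] \label{intro:B}
In the situation of Theorem~\ref{intro:A}, assume that $X$ and $Y$ have simply connected fibers over $B$.
\begin{enumerate}
\item The transfer $\HC^-_B(Y;\QQ) \to \HC^-_B(X;\QQ)$ is modeled by $\phi^* \colon \HC_\kk(S) \to \HC_\kk(R)$.
\item Let $Y = B$, and let $S'$ be a unital $A_\infty$-algebra over $\kk$ that is quasi-isomorphic to $S$, and cofibrant and dualizable as a $\kk$-module.
Then the Euler characteristic $\Sph_B \to \HC^-_B(X;\QQ)$ is modeled by the map $\tr \colon \HC_\kk(S') \to \kk$ given by
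\begin{equation} \label{eq:tr}
x_0 \otimes \dots \otimes x_n \longmapsto \sum_{i=0}^n \pm \tr_\kk \bigl( \mu_{n+2}(x_i, \dots, x_n, x_0, \dots, x_{i-1}, -) \bigr).
\end{equation}
\end{enumerate}
\end{introtheorem}

The two parts are the two conjectures mentioned above.
Negative cyclic homology is not bounded below, so it lies outside the range in which $\Psi$ is known to be an equivalence; this is why we define ``models'' through $\Psi$ without a finiteness condition.
Its connective cover does lie in that range.
It is modeled by the quotient $\HC^+_\kk(R)$ of the Connes complex of $R$ by the $\kk$-span of the elements $1^{\otimes (2n+1)}$ with $n \ge 1$.

\paragraph{A-theory.}
Let $W$ be the graded vector space with one basis element $w_i$ in degree $4i+1$ for each $i \ge 1$.
Let $\chi$ be the Euler characteristic of the fiber $F$ of $f$.
In the situation of Theorem~\ref{intro:B}, the groups $H_j(F;\ZZ)$ form local systems on $B$.
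Their alternating sum is a class in $\K(\ZZ)^0(B)$, whose rational components are $\chi$ and the \emph{Borel classes} $\beta_i \in H^{4i+1}(B;\QQ)$.

\begin{introtheorem}[see Theorem~\ref{thm:A}] \label{intro:C}
In the situation of Theorem~\ref{intro:B}, the fiberwise A-theory transfer $\A_B(Y) \to \A_B(X)$ is modeled by the map
\[ \HC^+_\kk(S) \oplus (\kk \otimes W) \longrightarrow \HC^+_\kk(R) \oplus (\kk \otimes W) \]
that is given by $\phi^*$ on the first summand and by $w_i \mapsto \beta_i \cdot 1 + \chi \cdot w_i$ on the second.
\end{introtheorem}

The classes $\beta_i$ vanish if $G = 1$, but not in general; see Example~\ref{ex:Borel}.

\paragraph{Other coefficients, bases, and fundamental groups.}
By Theorem~\ref{intro:A}, the comparison with ordinary Hochschild homology fails to be an equivalence as soon as the fibers over $B$ have nontrivial fundamental group.
The remedy is to twist by loops.
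Given $Z \to B$, write $\pi \colon L_B Z \to B$ for the fiberwise free loop space, and $\pi_!$ for the colimit over its fibers.

\begin{introtheorem}[see Theorem~\ref{thm:general}] \label{intro:D}
Let $\Lambda$ be $\ZZ$ or a field, and let $X \xrightarrow{f} Y \to Z \to B$ be maps of arbitrary spaces.
Assume that $f$ has finitely dominated fibers, and that the fibers $X_z$ and $Y_z$ over $Z$ are simply connected and of finite type over $\Lambda$.
Then the transfer $\Lambda \otimes \THH_B(Y) \to \Lambda \otimes \THH_B(X)$ is obtained by applying $\pi_!$ to the duals of the Hochschild homology transfers
\[ \HH_\Lambda \bigl( C^*(X_z;\Lambda); \gamma \bigr) \longrightarrow \HH_\Lambda \bigl( C^*(Y_z;\Lambda); \gamma \bigr), \]
twisted by the monodromy of the loop $\gamma \in L_B Z$ with base point $z$.
For $Z = B$ the identification is $\TT$-equivariant as in Theorem~\ref{intro:A}.
\end{introtheorem}

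If the fibers of $f$ are simply connected, one can always take $Z = Y$.
In this form the theorem requires nothing of $B$ or of $Y \to B$.
Taking $Z$ to be the fiberwise $1$-truncation of $Y$ gives a model in terms of the cochains of universal covers, when these are of finite type.

\paragraph{The proof.}
Compact parametrized spectra over a space pair with local systems of perfect complexes on it.
Applying THH to this pairing gives the comparison maps $\kappa$.
They are equivariant and natural by construction, and their compatibility with transfers comes down to the uniqueness of adjoints.
To see when they are equivalences, we extend them to spaces with an automorphism.
There the twisted free loop space is corepresented by the point, so that the Yoneda lemma identifies the pairing with the Eilenberg--Moore map.
The passage to Sullivan models is a base change.
Theorem~\ref{intro:C} then follows from Goodwillie's theorem \cite{Goo} and additivity.

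\paragraph{Earlier work.}
For a single simply connected space, the equivariant duality between the free loop space and the Hochschild homology of cochains is due to Jones \cite{Jon}.
For versions over the sphere spectrum see Campbell \cite{Cam} and Malkiewich \cite{Mal}.
According to \cite{NS1}, compatibility with transfers is folklore for $B = *$ if one ignores the circle action.
Our pairing is a version of the Mukai pairing of C\u{a}ld\u{a}raru--Willerton \cite{CW} and Shklyarov \cite{Shk}, and the principle that adjoint functors induce adjoint maps is theirs.
Perfect modules over cochains were regarded as local systems in the study of A-theory by Blumberg--Mandell \cite{BM}.
We took the device of identifying natural transformations by their value at a point from \cite{NS1}.

The rational A-theory of a single simply connected space was computed by Burghelea \cite{Bur} and Goodwillie \cite{Goo}, and expressed through Sullivan models by Vigu\'e-Poirrier--Burghelea \cite{VB}.
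Our formula for the linearized transfer is a parametrized version of one of L\"uck \cite{Luc}; for $Y = B$ it goes back to \cite{DWW}.
The decomposition over $L_B Z$ in Theorem~\ref{intro:D} is a case of the formula for traces of colimits of Carmeli--Cnossen--Ramzi--Yanovski \cite{CCRY}.
For $Z = Y$ it is related to the description of the transfer by Reidemeister traces of Lind--Malkiewich \cite{LM}.

\paragraph{Further directions.}
When $f$ changes the fundamental groups of the fibers over $B$, we obtain a commutative square under a nilpotence hypothesis, but not a model.
For $Z \neq B$ we do not treat the circle action or A-theory.
We also do not treat the involution on A-theory, which is needed for the applications to diffeomorphism groups proposed in \cite{NS2}.

\section{Preliminaries}

This section collects our notation and the standard facts that we use about THH, transfers, and Sullivan models.

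\subsection{Families of stable \texorpdfstring{$\infty$}{infinity}-categories}

\begin{notation}
From now on we call spaces \emph{animas} and write $\An$ for their $\infty$-category.
Its compact objects are the finitely dominated animas.
We write $S^1$ for the anima underlying $\TT$, and $LZ = \Map(S^1, Z)$.
The letter $\Lambda$ denotes $\ZZ$ or a field.
We write $M^\vee$ for the derived $\Lambda$-linear dual of $M$, and $\Lambda[F]$ and $C^*(F) = \lim_F \Lambda$ for the chains and the commutative algebra of cochains of an anima $F$.
We say that $F$ is \emph{of finite type} if each $H_n(F;\Lambda)$ is finitely generated.
Differential graded objects are graded cohomologically.
\end{notation}

\begin{notation}
A \emph{family} over an anima $Z$ is a functor out of $Z$.
We identify an anima $X$ over $Z$ with the family of its fibers $X_z$.
Functors are applied to families pointwise, contravariant ones by means of $Z^\op \simeq Z$.
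We record the base in a subscript, as in $C^*_Z(X)$, or $\QQ_Z$ for a constant family.
An object with $\TT$-action is a family over $\B\TT$; in particular duals carry the contragredient action.
We write $(-)^\rev$ for pullback along the inversion of $\TT$.
For families over $LZ$, the same symbol denotes pullback along the reversal of loops.
\end{notation}

Let $\Cat$ be the closed symmetric monoidal $\infty$-category of small idempotent complete stable $\infty$-categories.
For a commutative ring spectrum $\kk$, a \emph{$\kk$-linear} $\infty$-category is a module in $\Cat$ over the $\infty$-category $\Perf_\kk$ of perfect $\kk$-modules.

\begin{observation} \label{obs:adjoints}
Suppose that a map of families in $\Cat$ over $Z$ has a left (or right) adjoint at every point.
Since all morphisms of $Z$ are invertible, these adjoints assemble into an adjoint map of families (see \cite[\S 7.3.2]{HA}).
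Hence mates of commutative squares can be formed in families, and their invertibility can be checked pointwise.
The same holds $\kk$-linearly, where $\kk$ may itself be a family: adjoints of $\kk$-linear functors are $\kk$-linear because perfect modules are dualizable (see \cite[Ch.~1, \S 9.3]{GR}).
\end{observation}

For an anima $F$, let $\cP(F) \in \Cat$ be the $\infty$-category of compact objects in $\Fun(F,\Sp)$.
It is freely generated by $F$, in the sense that
\begin{equation} \label{eq:free}
\Fun^{\mathrm{ex}}(\cP(F), \cC) \simeq \Fun(F, \cC)
\end{equation}
for $\cC \in \Cat$.
A map $f \colon X \to Y$ over $Z$ induces $f_! \colon \cP_Z(X) \to \cP_Z(Y)$ by left Kan extension.
If the fibers of $f$ are compact, then restriction defines a right adjoint $f^* \colon \cP_Z(Y) \to \cP_Z(X)$.

\subsection{Topological Hochschild homology}

We use the following standard properties of the cyclic bar construction.
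See \cite{BGT,AMN} for the monoidal structure, and \cite{HSS,HNS} for the version with coefficients.

\begin{enumerate}
\item[(T1)] There is a symmetric monoidal functor $\THH \colon \Cat \to \Fun(\B\TT, \Sp)$.
A family over $S^1$ is an $\infty$-category with an automorphism $g$, and THH with coefficients in the bimodule $\mathrm{map}(-, g(-))$ is a symmetric monoidal functor $\Tr \colon \Fun(S^1, \Cat) \to \Sp$.
On constant families, $\Tr$ is THH with the action forgotten.
\end{enumerate}
For a family $\cC$ over $Z$, we write $\THH^\tw(\cC)$ for the family $\gamma \mapsto \Tr(\gamma^* \cC)$ over $LZ$.
\begin{enumerate}
\item[(T2)] Reading the bar construction backwards gives symmetric monoidal natural equivalences $\THH(\cC^\op) \simeq \THH(\cC)^\rev$ and $\THH^\tw(\cC^\op) \simeq \THH^\tw(\cC)^\rev$.
\item[(T3)] For $F \in \Fun(S^1, \An)$ there is a natural equivalence $\Tr(\cP(F)) \simeq \Sph[\lim_{S^1} F]$.
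Indeed, by Morita invariance the left side is the suspension spectrum of the coend of $\Map(x, g(x))$ over the points $x$ of the fiber.
This coend is the anima of pairs $(x, x \to g(x))$.
\item[(T4)] For a family $R$ of commutative ring spectra over $S^1$, the algebra $\Tr(\Perf_R)$ is naturally the colimit of $R$ in commutative ring spectra.
That is, it is the pushout $R \otimes_{R \otimes R} R$ along $(\mathrm{id},\mathrm{id})$ and $(\mathrm{id}, g)$.
Moreover $\THH(\kk) = \THH(\Perf_\kk)$ is the free commutative ring spectrum with $\TT$-action on $\kk$ \cite{MSV}.
In particular there is a natural equivariant map $\THH(\kk) \to \kk$.
\end{enumerate}

\begin{definition}
For a $\kk$-linear $\infty$-category $\cC$ we set
\[ \HH_\kk(\cC) = \THH(\cC) \otimes_{\THH(\kk)} \kk \qquad \text{and} \qquad \HC_\kk(\cC) = \HH_\kk(\cC)_{h\TT}. \]
We define $\Tr_\Lambda$ and $\HH^\tw_\Lambda$ on families of $\Lambda$-linear $\infty$-categories by the same base change.
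We apply these functors to an algebra $R$ by applying them to $\Perf_R$.
\end{definition}

The definition is functorial in the pair $(\kk, \cC)$, and the resulting map $\HH_\kk(R) \otimes_\kk \kk' \to \HH_{\kk'}(R \otimes_\kk \kk')$ is an equivalence.
Call a dg module \emph{flat} if tensoring with it preserves quasi-isomorphisms.
\begin{enumerate}
\item[(T5)] Let $\kk$ be a cdga over $\QQ$ and $\cE$ a dg category over $\kk$ with flat morphism complexes.
Then $\HH_\kk(\Perf_\cE)$ is naturally the realization of the usual cyclic $\kk$-module of $\cE$.
Its homotopy orbits are computed by the \emph{Connes complex}, the quotient of the Hochschild complex by cyclic permutations (see \cite{Hoy} and \cite[Theorem~2.1.5]{Lod}).
\end{enumerate}

\begin{definition}
For an anima $F$ we set $\THH(F) = \THH(\cP(F))$ and $\HC^-(F;\QQ) = (\THH(F)_\QQ)^{h\TT}$.
We let $\A(F) = \K(\cP(F))$, where $\K$ is connective K-theory.
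For a map $f \colon X \to Y$ over $B$ with compact fibers, the \emph{fiberwise transfer} of each of these invariants is the map induced by $f^* \colon \cP_B(Y) \to \cP_B(X)$.
\end{definition}

For THH this agrees with the definition by categorical traces; see \cite[\S 3.2]{NS1}.

\subsection{The algebraic transfer}

\begin{definition} \label{def:transfer}
Let $\phi \colon R \to S$ be a map of commutative $\kk$-algebras, or of families of such, with $S$ perfect over $R$.
Restriction is a $\kk$-linear right adjoint $\phi^* \colon \Perf_S \to \Perf_R$ of the scalar extension functor $\phi_!$.
We also write $\phi^*$ for the maps it induces on $\HH_\kk$, $\HC_\kk$, and (for $\kk = \Lambda$) $\HH_\Lambda^\tw$.
\end{definition}

The following comparison is folklore.
We include a proof because it is what makes our main theorem a refinement of that of \cite{NS1}.

\begin{lemma} \label{lemma:transfers}
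Let $\kk \to R \xrightarrow{\phi} S$ be cofibrations of $G$-equivariant cdgas with $S$ perfect over $R$.
Then $\phi^*$ is the transfer of Keller \cite{Kel}.
On Hochschild complexes it agrees with the transfer of \cite[Construction~4.6.1]{NS1}.
\end{lemma}

\begin{proof}
Let $\cE$ be the dg category of $R$-modules with the two objects $R$ and $S$, on which $G$ acts by conjugation.
Its morphism complexes are flat over $\kk$, since a cofibrant perfect module is a homotopy retract of a finite cell module.
The dg functor $R \to \cE$ is a Morita equivalence, under which the dg functor $S \to \cE$ induces restriction.
So by (T5) the map $\phi^*$ is represented by the zig-zag of cyclic modules
\[ \HH_\kk(S) \longrightarrow \HH_\kk(\cE) \xleftarrow{\ \simeq\ } \HH_\kk(R). \]
This is Keller's definition, which he phrases using the matrix algebra $\End_R(R \oplus S)$ of $\cE$.

Next let $M$ be a dg functor from a dg category $\cD$ with flat morphism complexes to cofibrant perfect $R$-modules.
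Write $M' = \Hom_R(M,R)$, and $\mathrm{Bar}$ for the two-sided bar construction over $\kk$.
Coevaluation, cyclic permutation, and evaluation give a zig-zag $t_M$:
\begin{multline*}
\HH_\kk(\cD) \to \HH_\kk(\cD, \Hom_R(M,M)) \xleftarrow{\simeq} \HH_\kk(\cD, M \otimes_R \mathrm{Bar}(R) \otimes_R M') \\
\cong \HH_\kk(R, M' \otimes_\cD \mathrm{Bar}(\cD) \otimes_\cD M) \to \HH_\kk(R).
\end{multline*}
For $\cD = M = S$ this is the construction of \cite{NS1}.
For $\cD = M = R$ it is the identity, because the two collapse maps $\mathrm{Bar}(R) \otimes_R \mathrm{Bar}(R) \to \mathrm{Bar}(R)$ agree in the derived category of equivariant bimodules.
The zig-zag is natural in $\cD$.
Hence for $\cD = \cE$ and the tautological $M$ it is inverse to $\HH_\kk(R) \to \HH_\kk(\cE)$, and it restricts to $t_S$ on $\HH_\kk(S)$.
\end{proof}

\subsection{Sullivan models}

In this subsection $\Lambda = \QQ$.

\begin{convention} \label{conv:models}
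Let $G$ be a group.
When we say that $\kk \to R \xrightarrow{\phi} S$ \emph{models} $X \xrightarrow{f} Y \xrightarrow{p} B$, we mean this in the sense of \cite[\S 4.2]{NS1}.
Thus $f$ and $p$ are maps over $\B G$, and the fibers $\widetilde X$, $\widetilde Y$, $\widetilde B$ over $\B G$ are nilpotent and of finite type.
The algebra maps are cofibrations of cofibrant $G$-equivariant cdgas, and as a diagram of families over $\B G$ they are identified with $C^*_{\B G}(B) \to C^*_{\B G}(Y) \to C^*_{\B G}(X)$.
\end{convention}

We write $\Mod_\kk$ for the $\infty$-category of modules over the family $\kk$.
By \cite[Proposition~4.2.7 and its proof]{NS1}, it is the underlying $\infty$-category of $G$-equivariant dg modules, and there is a limit-preserving functor
\[ \Psi \colon \Mod_\kk^\op \longrightarrow \Fun(B, \Sp). \]
This functor is fully faithful on modules \emph{of finite homotopical type}, meaning those that have a bounded below minimal model with finitely many generators in each degree.
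We say that a diagram $M$ of modules \emph{models} a diagram $E$ in $\Fun(B,\Sp)$ if $\Psi(M) \simeq E_\QQ$.

Let $\alpha \colon B \to \B G$ be the structure map.
Evaluating cochains at points gives a map $\alpha^* \kk \to \QQ_B$ of families of algebras over $B$.
For $M \in \Mod_\kk$ we obtain a family of cochain complexes
\[ \underline M = \alpha^* M \otimes_{\alpha^* \kk} \QQ_B . \]

\begin{lemma} \label{lemma:Psi}
There is a natural equivalence $\Psi(M) \simeq \underline M^\vee$.
If the fibers of $p$ are connected, then they are of finite type and the restriction map $\underline R \to C^*_B(Y)$ is an equivalence.
The same holds for $\underline S \to C^*_B(X)$ if the fibers of $pf$ are connected.
\end{lemma}

\begin{proof}
For $G = 1$, the proof of \cite[Proposition~4.1.4]{NS1} constructs $\Psi$ as a transformation $\Mod_{C^*(F)}^\op \to \Fun(F, \Sp)$ that is natural in $F \in \An^\op$.
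It also identifies the component at $F = *$ with the linear dual.
The formula $M \mapsto \underline M^\vee$ defines another transformation with these properties.
The two agree because $\Fun(-,\Sp)$ is right Kan extended from the point.
For general $G$, both functors are obtained from this case by taking the limit over $\B G$.

The remaining claims follow from \cite[Lemma~2.4.7]{NS1}.
It says that the pullback of nilpotent animas of finite type along a map with connected fibers is of finite type and is modeled by the homotopy pushout of cdgas.
We apply it to $* \to \widetilde B \leftarrow \widetilde Y$ and to $* \to \widetilde B \leftarrow \widetilde X$.
\end{proof}

\section{The fiberwise THH transfer as a dual}

In this section we compare the THH transfer with the algebraic transfer of fiberwise cochains, over an arbitrary anima $Z$.
We treat two cases at once.
The pair $(T,H)$ stands either for $(\THH, \HH_\Lambda)$, with values in families over $Z \times \B\TT$, or for $(\THH^\tw, \HH_\Lambda^\tw)$, with values in families over $LZ$.

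\subsection{The comparison map}

For $\cC \in \Cat$, let $D\cC$ be the $\Lambda$-linear $\infty$-category $\Fun^{\mathrm{ex}}(\cC, \Perf_\Lambda)$.
By \eqref{eq:free} we have $D\cP(F) \simeq \Fun(F, \Perf_\Lambda)$, and $D(f_!)$ is restriction of local systems along $f$.
Scalar extension along the evaluation maps $C^*(F) \to \Lambda$ defines a $\Lambda$-linear functor
\[ j_F \colon \Perf_{C^*(F)} \longrightarrow \lim_F \Perf_\Lambda \simeq D\cP(F), \]
natural in $F$.
It sends $C^*(F)$ to the constant local system $\Lambda_F$, and it is an equivalence on the endomorphisms of this object.
Hence $j_F$ is fully faithful, and its image is the thick subcategory generated by $\Lambda_F$.

\begin{construction} \label{con:e}
Let $\cC$ be a family in $\Cat$ over $Z$, and $\mathcal M$ a $\Lambda$-linear one.
A $\Lambda$-linear map $\mathcal M \to D\cC$ is the same as a $\Lambda$-linear map $\cC \otimes \mathcal M \to \Perf_\Lambda$.
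By (T1) it induces a pairing $T(\cC) \otimes H(\mathcal M) \to H(\Perf_\Lambda) = \Lambda$, naturally in $\cC$ and $\mathcal M$.
By the Yoneda lemma this amounts to a map
\[ c_\cC \colon \Lambda \otimes T(\cC) \longrightarrow H(D\cC)^\vee \]
that is natural in $\cC$.
For an anima $X$ over $Z$ we define
\[ e_X = H(j_X)^\vee \circ c_{\cP_Z(X)} \colon \Lambda \otimes T(\cP_Z(X)) \longrightarrow H(C^*_Z(X))^\vee . \]
\end{construction}

We will see that $e$ relates the transfer to the \emph{left} adjoint of scalar extension.
To pass to the right adjoint we dualize modules.
This is the step that reverses the circle.

\begin{construction} \label{con:kappa}
For a commutative $\Lambda$-algebra $R$, taking duals is a symmetric monoidal equivalence $\delta_R \colon \Perf_R^\op \to \Perf_R$, natural in $R$.
Using $\delta_\Lambda$, the opposite of a $\Lambda$-linear family $\mathcal M$ is again $\Lambda$-linear.
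The map $\THH(\Lambda) \to \Lambda$ is the $0$-truncation, so it is compatible with $\delta_\Lambda$ and (T2).
We obtain natural equivalences $H(\mathcal M)^\rev \simeq H(\mathcal M^\op)$, and for a family of algebras $R$ a natural equivalence
\[ \omega_R \colon H(R)^\rev \simeq H(\Perf_R^\op) \xrightarrow{H(\delta_R)} H(R). \]
The \emph{comparison map} of an anima $X$ over $Z$ is
\[ \kappa_X = \omega^\vee \circ e_X \colon \Lambda \otimes T(\cP_Z(X)) \longrightarrow H(C^*_Z(X))^{\vee,\rev}. \]
It is natural in $X$, and it is the identity of $\Lambda$ for $X = Z$.
\end{construction}

\subsection{Compatibility with transfers}

\begin{proposition} \label{prop:square}
Let $f \colon X \to Y$ be a map over $Z$ with compact fibers.
Assume that each $Y_z$ is connected and that $\pi_1(Y_z)$ acts nilpotently on the $\Lambda$-homology of the fiber of $f$.
Write $\phi \colon R \to S$ for $C^*_Z(Y) \to C^*_Z(X)$.
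Then $S$ is pointwise perfect over $R$, and the following square commutes:
\[
\begin{tikzcd}
\Lambda \otimes T(\cP_Z(Y)) \rar{f^*} \dar[swap]{\kappa_Y} & \Lambda \otimes T(\cP_Z(X)) \dar{\kappa_X} \\
H(R)^{\vee,\rev} \rar{(\phi^*)^\vee} & H(S)^{\vee,\rev}.
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
Precomposition turns the adjunction $f_! \dashv f^*$ into an adjunction $D(f^*) \dashv D(f_!)$.
Thus $D(f^*)$ is left adjoint to restriction, so it is left Kan extension of local systems along $f$.

We claim that $D(f^*)$ maps the image of $j_X$ into the image of $j_Y$.
It suffices to check this at a point $z$ and on the generator $\Lambda_{X_z}$.
The image of this generator is the local system on $Y_z$ formed by the chains of the fibers of $f$.
It has finitely many nonzero homology groups.
By nilpotence, each of them has a finite filtration whose quotients are constant local systems of finitely generated $\Lambda$-modules.
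Such modules are perfect, which proves the claim.

Since $j_X$ and $j_Y$ are fully faithful and $D(f_!) \circ j_Y \simeq j_X \circ \phi_!$, the adjunction restricts.
We obtain a $\Lambda$-linear left adjoint $\phi_\sharp \colon \Perf_S \to \Perf_R$ of $\phi_!$, with $j_Y \circ \phi_\sharp \simeq D(f^*) \circ j_X$ as maps of families.
Naturality of $c$ for the functor $f^*$ now gives
\begin{equation} \label{eq:sharp}
e_X \circ T(f^*) \simeq H(j_X)^\vee \circ H(D(f^*))^\vee \circ c_{\cP_Z(Y)} \simeq H(\phi_\sharp)^\vee \circ e_Y .
\end{equation}

The equivalences $\delta_R$ and $\delta_S$ identify $\phi_!^\op$ with $\phi_!$.
Hence $\phi_!^\op$ has a left adjoint, which is to say that $\phi_!$ has a right adjoint $r \colon \Perf_S \to \Perf_R$.
Uniqueness of adjoints gives $\phi_\sharp \circ \delta_S \simeq \delta_R \circ r^\op$.
The counit yields a map of $R$-modules $r(S) \to S$ that induces an equivalence on maps out of $R$.
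It is therefore an equivalence, so $S$ is perfect over $R$ and $r \simeq \phi^*$.
Applying $H$, we find
\[ H(\phi_\sharp) \circ \omega_S \simeq \omega_R \circ H(\phi^*)^\rev . \]
The dual of this equivalence, combined with \eqref{eq:sharp}, is the required homotopy.
\end{proof}

\subsection{When the comparison map is an equivalence}

Construction~\ref{con:e} also applies to $(\Tr, \Tr_\Lambda)$.
Using (T3), it gives a transformation
\[ e_F \colon \Lambda[\lim\nolimits_{S^1} F] \longrightarrow \Tr_\Lambda(C^*(F))^\vee , \]
natural in $F \in \Fun(S^1, \An)$.
In both of our cases, each component of $e_X$ is of this form: we take $F = \gamma^* X$ at a point $\gamma \in LZ$, and the constant family $X_z$ at a point of $Z \times \B\TT$ over $z$.
On the other hand, (T4) provides the \emph{Eilenberg--Moore map}
\begin{equation} \label{eq:EM}
\Tr_\Lambda(C^*(F)) \simeq \colim\nolimits_{S^1} C^*(F) \longrightarrow C^*(\lim\nolimits_{S^1} F),
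\end{equation}
where the colimit is formed in commutative $\Lambda$-algebras.

\begin{lemma} \label{lemma:EM}
The map $e_F$ is adjoint to \eqref{eq:EM}.
\end{lemma}

\begin{proof}
The functor $\lim_{S^1} \colon \Fun(S^1, \An) \to \An$ is corepresented by the terminal family $*$.
By the Yoneda lemma, a natural transformation $\Lambda[\lim_{S^1} F] \to \Tr_\Lambda(C^*(F))^\vee$ is therefore determined by its component at $*$.
For both transformations this component is the identity of $\Lambda$.
\end{proof}

\begin{proposition} \label{prop:equivalence}
If the fibers of $X \to Z$ are simply connected and of finite type, then $\kappa_X$ is an equivalence.
Conversely, let $\Lambda = \QQ$ and $T = \THH$.
If the fibers are connected and $\kappa_X$ is an equivalence, then they are simply connected.
\end{proposition}

\begin{proof}
We may replace $\kappa_X$ by $e_X$ and argue pointwise.
Let $F$ be a simply connected anima of finite type with an automorphism $g$.
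The limit of the corresponding family over $S^1$ is the pullback $P$ of the diagonal $F \to F \times F$ along the graph of $g$, and \eqref{eq:EM} is the map
\[ C^*(F) \otimes_{C^*(F) \otimes_\Lambda C^*(F)} C^*(F) \longrightarrow C^*(P). \]
By the K\"unneth theorem and the Eilenberg--Moore theorem \cite{EM}, this map is an equivalence and $P$ is of finite type.
So $\Lambda[P]$ is its own double dual, and Lemma~\ref{lemma:EM} proves the first claim.

For the converse, let $F$ be a connected fiber and put $O = H^0(\HH_\QQ(C^*(F)))$.
By assumption $e_F$ induces an isomorphism $H_0(LF;\QQ) \to \Hom_\QQ(O, \QQ)$.
By Lemma~\ref{lemma:EM} it sends each component of $LF$ to a ring homomorphism.
Let $\Sym(V)$ be the minimal model of $F$.
Its normalized Hochschild complex is concentrated in non-negative degrees, and its degree zero part is the shuffle algebra on $V^1$.

Suppose that $V^1 \neq 0$.
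Then $V^1$ contains a nonzero cocycle $x$, and $t = 1 \otimes x$ generates a polynomial subring $\QQ[t] \subseteq O$.
The functional $q \mapsto q'(0)$ on $\QQ[t]$ extends linearly to $O$, but it is not a finite linear combination of evaluations.
This contradicts surjectivity.
So $V^1 = 0$ and $O = \QQ$.
Then $LF$ is connected, which forces $\pi_1(F) = 1$.
\end{proof}

\subsection{Arbitrary bases and fundamental groups}

For a map $q \colon Z \to B$, let $L_B Z = LZ \times_{LB} B$, with projection $\pi \colon L_B Z \to B$.
For a family $E$ over $LZ$, we write $\pi_! E$ for the left Kan extension along $\pi$ of its restriction to $L_B Z$.

\begin{theorem} \label{thm:general}
Let $X \xrightarrow{f} Y \to Z \xrightarrow{q} B$ be maps of animas such that $f$ has compact fibers, and such that the fibers of $X$ and $Y$ over $Z$ are simply connected and of finite type.
Write $\phi \colon R \to S$ for $C^*_Z(Y) \to C^*_Z(X)$.
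Then the transfer $\Lambda \otimes \THH_B(Y) \to \Lambda \otimes \THH_B(X)$ is equivalent to
\[ \pi_! \bigl( (\phi^*)^\vee \bigr) \colon \pi_! \bigl( \HH^\tw_\Lambda(R)^\vee \bigr) \longrightarrow \pi_! \bigl( \HH^\tw_\Lambda(S)^\vee \bigr). \]
If $Z = B$, it is $\TT$-equivariantly equivalent to $(\phi^*)^\vee \colon \HH_\Lambda(R)^{\vee,\rev} \to \HH_\Lambda(S)^{\vee,\rev}$.
\end{theorem}

\begin{proof}
The last claim follows from Propositions~\ref{prop:square} and~\ref{prop:equivalence} with $T = \THH$.

For the first claim, the inclusions $i \colon Y_z \to Y_{q(z)}$ induce a map $i_! \colon \cP_Z(Y) \to q^* \cP_B(Y)$ of families over $Z$, and similarly for $X$.
Since $X_z = Y_z \times_{Y_{q(z)}} X_{q(z)}$, base change gives $i_! f^* \simeq f^* i_!$.
We apply $\THH^\tw$ and restrict to $L_B Z$, where the loops $q\gamma$ are constant.
By adjunction we obtain a map
\begin{equation} \label{eq:descent}
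\pi_! \THH^\tw(\cP_Z(Y)) \longrightarrow \THH_B(Y)
\end{equation}
and its analog for $X$, and these commute with the transfers.

By (T3), the fiber of \eqref{eq:descent} at $b \in B$ is obtained by applying $\Sph[-]$ to
\[ \colim_{\gamma \in L Z_b} \{ \text{lifts of $\gamma$ to $Y_b$} \} \longrightarrow L Y_b . \]
This map is an equivalence, because it expresses $LY_b$ as the colimit of its fibers over $LZ_b$.
The same holds for $X$.
Now apply Propositions~\ref{prop:square} and~\ref{prop:equivalence} with $T = \THH^\tw$.
Reversal of loops is an automorphism of $L_B Z$ over $B$, so it disappears after applying $\pi_!$.
\end{proof}

\begin{example}
Let $B = *$, and let $f \colon X \to Y$ be a map of connected animas with compact fibers.
Assume that $f$ identifies the fundamental groups with a group $\Gamma$, and that the universal covers are of finite type.
Let $R \to S$ be the $\Gamma$-equivariant map between their cochain algebras.
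Taking $Z = \B\Gamma$ and dualizing, we find that the transfer $C^*(LX) \to C^*(LY)$ is
\[ \prod_{[g]} \HH_\Lambda(S; g)^{h C(g)} \xrightarrow{\ \phi^*\ } \prod_{[g]} \HH_\Lambda(R; g)^{h C(g)} . \]
Here $[g]$ runs through the conjugacy classes of $\Gamma$, the group $C(g)$ is the centralizer of $g$, and $\HH_\Lambda(-;g)$ is Hochschild homology twisted by $g$.
\end{example}

\section{A rational model for the fiberwise cyclic transfer}

In this section we pass from fiberwise cochains to Sullivan models, and prove the two conjectures of Naef and Stoll.
For the rest of the paper $\Lambda = \QQ$.

\subsection{Modeling the circle action}

\begin{theorem} \label{thm:equivariant}
Let $\kk \to R \xrightarrow{\phi} S$ model $X \xrightarrow{f} Y \xrightarrow{p} B$ as in Convention~\ref{conv:models}.
Assume that the fiber of $p$ is connected and that the fiber of $f$ is connected and compact.
Then $S$ is perfect over $R$, and there is a commutative square in $\Fun(B \times \B\TT, \Sp)$
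\[
\begin{tikzcd}
\THH_B(Y)_\QQ \rar{f^*} \dar[swap]{\kappa_Y} & \THH_B(X)_\QQ \dar{\kappa_X} \\
\Psi(\HH_\kk(R))^\rev \rar{\Psi(\phi^*)} & \Psi(\HH_\kk(S))^\rev .
\end{tikzcd}
\]
The map $\kappa_Y$ (resp.\ $\kappa_X$) is an equivalence if and only if the fiber of $p$ (resp.\ $pf$) is simply connected.
\end{theorem}

\begin{proof}
The map $\widetilde X \to \widetilde Y$ is a map of nilpotent animas with connected fiber.
Hence $\pi_1(\widetilde Y)$ acts nilpotently on the integral homology of that fiber (see \cite[\S 2.3]{NS1}), and so does $\pi_1(Y_b)$ for each $b \in B$.
Proposition~\ref{prop:square} thus applies both over $\B G$ and over $B$.
Over $\B G$ it shows that $S$ is perfect over $R$.

We have $\underline S \simeq \alpha^* S \otimes_{\alpha^* R} \underline R$.
So by Observation~\ref{obs:adjoints} there is a commutative square of $\alpha^* \kk$-linear families over $B$
\[
\begin{tikzcd}
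\Perf_{\alpha^* S} \rar{\phi^*} \dar & \Perf_{\alpha^* R} \dar \\
\Perf_{\underline S} \rar{\underline\phi^*} & \Perf_{\underline R}
\end{tikzcd}
\]
whose vertical maps are scalar extensions.
We apply Hochschild homology relative to $\alpha^* \kk$ to the top row, and relative to $\QQ$ to the bottom row.
This gives $\TT$-equivariant base change equivalences
\[ \underline{\HH_\kk(S)} \simeq \HH_\QQ(\underline S) \qquad \text{and} \qquad \underline{\HH_\kk(R)} \simeq \HH_\QQ(\underline R) \]
that commute with the transfers.
By Lemma~\ref{lemma:Psi}, the map $\Psi(\phi^*)$ is therefore the dual of the transfer $\HH_\QQ(C^*_B(X)) \to \HH_\QQ(C^*_B(Y))$.
The claims now follow from Propositions~\ref{prop:square} and~\ref{prop:equivalence} over $B$.
\end{proof}

If the fibers of $f$ and $p$ are simply connected, then so is the fiber of $pf$.
By Lemma~\ref{lemma:transfers}, the theorem thus contains \cite[Theorem~4.6.3]{NS1}, and the following corollary contains \cite[Conjecture~B]{NS1}.

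\begin{corollary} \label{cor:HC}
In the situation of Theorem~\ref{thm:equivariant}, assume that the fibers of $p$ and $pf$ are simply connected.
Then $f^* \colon \HC^-_B(Y;\QQ) \to \HC^-_B(X;\QQ)$ is modeled by $\phi^* \colon \HC_\kk(S) \to \HC_\kk(R)$.
\end{corollary}

\begin{proof}
Take homotopy fixed points in Theorem~\ref{thm:equivariant}.
They are not affected by inverting the action.
Since $\Psi$ turns colimits of modules into limits, we have $\Psi(M)^{h\TT} \simeq \Psi(M_{h\TT})$, naturally in $M$.
\end{proof}

\subsection{Modeling the Euler characteristic}

We now take $Y = B$ and $R = \kk$.
The \emph{cyclic Euler characteristic} is the composite of the unit $\Sph_B \to \HC^-_B(B;\QQ)$ with the transfer.

We use the conventions of \cite[\S 3]{NS2} for $A_\infty$-algebras over $\kk$.
The Connes complex is functorial for $A_\infty$-morphisms $\psi = (\psi_n)$.
The map $\psi_*$ sends a cyclic word to the sum, with Koszul signs, over all ways of cutting it into arcs and applying $\psi$ to each arc.
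The action of an $A_\infty$-algebra $S'$ on itself is an $A_\infty$-morphism
\[ \upsilon \colon S' \longrightarrow \End_\kk(S'), \qquad \upsilon_n(x_1, \dots, x_n) = \pm \mu_{n+1}(x_1, \dots, x_n, -). \]
Suppose that $S'$ is dualizable in the category of dg $\kk$-modules.
Then the map $\tr$ of \eqref{eq:tr}, introduced in \cite[Corollary~B]{NS2}, is obtained by applying $\upsilon_*$, projecting to words of length one, and taking the $\kk$-linear trace.

\begin{theorem} \label{thm:Euler}
Let $\phi \colon \kk \to S$ model a map $X \to B$ with compact simply connected fiber.
Let $S'$ be a $G$-equivariant unital $A_\infty$-algebra over $\kk$ that is cofibrant and dualizable as a $\kk$-module, and let $\psi \colon S' \to S$ be an equivariant $A_\infty$-quasi-isomorphism.
Then the cyclic Euler characteristic of $X \to B$ is modeled by $\tr \colon \HC_\kk(S') \to \kk$.
\end{theorem}

For $G = 1$ this is \cite[Conjecture~C]{NS2}.
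Indeed, the functors $\Hom_\kk((S')^{\otimes n}, -)$ preserve quasi-isomorphisms, so the usual obstruction argument replaces a zig-zag of quasi-isomorphisms between $S'$ and $S$ by a single map $\psi$.

\begin{proof}
The unit is modeled by the projection $\mathrm{pr} \colon \HC_\kk(\kk) \to \kk$ to words of length one.
By Corollary~\ref{cor:HC}, the cyclic Euler characteristic is modeled by $\mathrm{pr} \circ \phi^*$.
Filtering by word length shows that $\psi_* \colon \HC_\kk(S') \to \HC_\kk(S)$ is a quasi-isomorphism.
It remains to prove that $\mathrm{pr} \circ \phi^* \circ \psi_* \simeq \tr$.

Let $U$ be a dga that is flat over $\kk$, and $M$ a left $U$-module that is perfect over $\kk$.
Tensoring with $M$ is a $\kk$-linear functor $\Perf_U \to \Perf_\kk$, and we denote the induced map by $m_M \colon \HC_\kk(U) \to \HC_\kk(\kk)$.
It depends only on the equivalence class of $M$, and it is compatible with restriction along maps of dgas.
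In particular $\phi^*$ is the composite $\HC_\kk(S) \to \HC_\kk(\End_\kk(S)) \xrightarrow{m_S} \HC_\kk(\kk)$.

The components of $\psi$ form a quasi-isomorphism $S' \to S$ of left $A_\infty$-modules over $S'$.
Let $C$ be its cone.
It is acyclic and contains $S$ as a submodule, with quotient the shift of $S'$.
Let $U \subseteq \End_\kk(C)$ be the dga of endomorphisms that preserve $S$.
It is flat, being a graded split extension of morphism complexes between cofibrant perfect modules.
The action on $C$ is an $A_\infty$-morphism $\theta \colon S' \to U$.
Its composites with the projections $U \to \End_\kk(S)$ and $U \to \End_\kk(S')$ are the actions of $S'$ on $S$ and on itself.
As $C$ is acyclic, the $U$-modules $S$ and $S'$ are equivalent.
Therefore
\[ \phi^* \circ \psi_* \simeq m_S \circ \theta_* \simeq m_{S'} \circ \theta_* \simeq m_{S'} \circ \upsilon_* , \]
where the two middle maps $m$ are formed over $U$ and the last one over $\End_\kk(S')$.

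Finally, let $\cE$ be the dg category of $\kk$-modules with the two objects $\kk$ and $S'$.
As in Lemma~\ref{lemma:transfers}, the map $m_{S'}$ is the zig-zag $\HC_\kk(\End_\kk(S')) \to \HC_\kk(\cE) \xleftarrow{\simeq} \HC_\kk(\kk)$.
Both objects of $\cE$ are dualizable.
So we can define $\tau \colon \HC_\kk(\cE) \to \kk$ to be the trace on words of length one and zero on longer words.
This is a cochain map because the trace vanishes on graded commutators.
It restricts to $\mathrm{pr}$ on $\HC_\kk(\kk)$.
Hence $\mathrm{pr} \circ m_{S'} \circ \upsilon_* \simeq \tau \circ \upsilon_* = \tr$.
All of these constructions are $G$-equivariant.
\end{proof}

\section{A rational model for the fiberwise A-theory transfer}

In this section we split rational A-theory into a cyclic part and a constant part, and compute the transfer with respect to this splitting.
We then apply Corollary~\ref{cor:HC} to the cyclic part.

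\subsection{Splitting the transfer}

The Dennis trace gives a natural map $\ch \colon \K(\cC)_\QQ \to (\THH(\cC)_\QQ)^{h\TT}$ for $\cC \in \Cat$.
We use two classical results.
\begin{itemize}
\item For a map of connective ring spectra that is an isomorphism on $\pi_0$, the naturality square of $\ch$ is a pullback.
This is Goodwillie's theorem \cite{Goo}; see \cite[\S 3]{LT} for this formulation.
\item The cofiber $\Kbar$ of the unit $\QQ \to \K(\ZZ)_\QQ$ has homotopy groups $\QQ$ in degrees $4i+1$ for $i \ge 1$, and no others.
This is Borel's theorem \cite{Bor}.
\end{itemize}
The rank splits the unit, so that $\K(\ZZ)_\QQ \simeq \QQ \oplus \Kbar$.
Under \eqref{eq:free}, the constant local system $\ZZ_F$ corresponds to a functor $\cP(F) \to \Perf_\ZZ$.
It induces the \emph{linearization} $\ell \colon \A(F) \to \K(\ZZ)$, and we write $\bar\ell$ for its composite with the projection to $\Kbar$.
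Since $\A(F)$ is connective, $\ch$ lifts uniquely to the connective cover $\tau_{\ge 0} \HC^-(F;\QQ)$.

\begin{lemma} \label{lemma:split}
For a simply connected anima $F$, the natural map
\[ (\ch, \bar\ell) \colon \A(F)_\QQ \longrightarrow \tau_{\ge 0} \HC^-(F;\QQ) \oplus \Kbar \]
is an equivalence.
\end{lemma}

\begin{proof}
Goodwillie's theorem for $\Sph \to \ZZ$ shows that $\ell$ is a rational equivalence for $F = *$.
Since $\tau_{\ge 0} \HC^-(*;\QQ) \simeq \QQ$ and $\ch$ preserves the unit, this proves the claim for $F = *$.
In general, a base point splits off the case $F = *$ from both sides.
On the complementary summands the claim is Goodwillie's theorem for $\Sph[\Omega F] \to \Sph$.
\end{proof}

Now let $B$ be any connected anima.
Let $f \colon X \to Y$ be a map over $B$ with compact fiber $F$, and assume that $p \colon Y \to B$ and $pf$ have simply connected fibers.
Since $p$ is an isomorphism on $\pi_1$, the local system $H_j(F;\ZZ)$ on $Y$ is the pullback of a unique local system $\mathcal H_j$ on $B$.
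It defines a map $B \to \Perf_\ZZ^\simeq \to \Omega^\infty \K(\ZZ)$.

\begin{definition}
We set $h = \sum_j (-1)^j [\mathcal H_j] \in \K(\ZZ)^0(B)$.
Its rank is the Euler characteristic $\chi$ of $F$.
We write $\beta \colon \QQ_B \to \Kbar_B$ for its image in $\Kbar^0(B)$.
After a choice of generators of $\pi_* \Kbar$, the components of $\beta$ are the \emph{Borel classes} $\beta_i \in H^{4i+1}(B;\QQ)$.
\end{definition}

Let $\epsilon \colon \tau_{\ge 0} \HC^-_B(Y;\QQ) \to \tau_{\ge 0} \HC^-_B(B;\QQ) \simeq \QQ_B$ be the map induced by $p$.

\begin{proposition} \label{prop:matrix}
Under the equivalence of Lemma~\ref{lemma:split}, the transfer $\A_B(Y)_\QQ \to \A_B(X)_\QQ$ is the map
\[
\begin{pmatrix} \tau_{\ge 0} f^* & 0 \\ \beta \circ \epsilon & \chi \end{pmatrix}
\colon \tau_{\ge 0} \HC^-_B(Y;\QQ) \oplus \Kbar_B \longrightarrow \tau_{\ge 0} \HC^-_B(X;\QQ) \oplus \Kbar_B .
\]
\end{proposition}

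\begin{proof}
The first row is the naturality of $\ch$.
For the second row, we first show that
\begin{equation} \label{eq:linear}
\ell \circ f^* \simeq h \cdot \ell \colon \A_B(Y) \longrightarrow \K(\ZZ)_B .
\end{equation}
By \eqref{eq:free}, a local system $V \colon Y \to \Perf_\ZZ$ is the same as a map from the family $\cP_B(Y)$ to the constant family $\Perf_\ZZ$.
Let $\ell_V \colon \A_B(Y) \to \K(\ZZ)_B$ be the induced map.
Since $\K$ is lax monoidal \cite{BGT}, the evaluation functors induce a pairing
\[ \K \bigl( \Fun(Y, \Perf_\ZZ) \bigr) \otimes \A_B(Y) \longrightarrow \K(\ZZ)_B . \]
Hence the homotopy class of $\ell_V$ depends additively on $[V] \in \K_0(\Fun(Y,\Perf_\ZZ))$.
As in the proof of Proposition~\ref{prop:square}, precomposition with $f^*$ is left Kan extension along $f$.
So $\ell \circ f^* \simeq \ell_V$, where $V$ is the local system of integral chains of the fibers of $f$.
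The Postnikov filtration gives $[V] = \sum_j (-1)^j [p^* \mathcal H_j]$.
The functor corresponding to $p^* \mathcal H_j$ is the one corresponding to $\ZZ_Y$, followed by tensoring with $\mathcal H_j$.
This proves \eqref{eq:linear}.

The multiplication of $\K(\ZZ)_\QQ \simeq \QQ \oplus \Kbar$ is null on $\Kbar \otimes \Kbar$, as the homotopy groups of this rational spectrum lie in positive even degrees.
By \eqref{eq:linear}, it follows that
\[ \bar\ell \circ f^* \simeq \beta \circ \mathrm{rank} \circ \ell + \chi \cdot \bar\ell . \]
Lastly, $\mathrm{rank} \circ \ell$ and $\epsilon \circ \ch$ are maps from a connective family to $\QQ_B$ that agree on $\pi_0$, so they are homotopic.
\end{proof}

\subsection{Modeling the A-theory transfer}

We return to the situation of Convention~\ref{conv:models}.
We have $\HC_\kk(\kk) \simeq \kk \oplus (\kk \otimes N)$, where $N$ is spanned by the elements $1^{\otimes (2n+1)}$ of degree $-2n$ for $n \ge 1$.

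\begin{definition}
We write $\HC^+_\kk(R)$ for the cofiber of $\kk \otimes N \to \HC_\kk(\kk) \to \HC_\kk(R)$, and $u \colon \kk \to \HC^+_\kk(R)$ for the map induced by the unit of $R$.
\end{definition}

\begin{lemma} \label{lemma:plus}
Assume that the fiber of $p$ is simply connected.
Then $\HC^+_\kk(R)$ has no cohomology in negative degrees and is of finite homotopical type.
The map $\Psi(\HC^+_\kk(R)) \to \Psi(\HC_\kk(R))$ is a connective cover.
\end{lemma}

\begin{proof}
None of the claims involves the action of $G$.
So we may replace $R$ by a minimal relative Sullivan algebra $\kk \otimes \Sym(V)$ (see \cite[Theorem~14.12]{FHT}).
By Lemma~\ref{lemma:Psi}, the fiber $\Sym(V)$ is a minimal model of $Y_b$, so $V$ is of finite type and lies in degrees $\ge 2$.
The reduced cyclic homology of an augmented $\QQ$-algebra is computed by the Connes complex of its augmentation ideal (see \cite[\S 2.2]{Lod}).
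For $\Sym(V)$, with any differential, that complex is of finite type and lies in degrees $\ge 2$.

Give $\kk$ weight zero.
Proceeding along a well-ordered Sullivan basis of $V$, give each basis element $v$ a positive integer weight larger than that of every monomial in $dv$.
This defines an exhaustive increasing filtration of the Connes complex of $R$.
Its bottom stage is $\HC_\kk(\kk)$.
The sum of the other filtration quotients is $\kk$ tensored with the positive weight part of the Connes complex of $(\Sym(V), 0)$.
Hence the cofiber of $u$ has cohomology only in degrees $\ge 2$, and $\HC^+_\kk(R)$ has none in negative degrees.

In particular $\HC^+_\kk(R)$ has a bounded below minimal model (see \cite[\S 2.2]{NS1}).
Its space of generators is the cohomology of the fiber $\HC^+_\QQ(C^*(Y_b))$, which is of finite type and lies in non-negative degrees.
This proves the second claim.
By Lemma~\ref{lemma:Psi} it also shows that $\Psi(\HC^+_\kk(R))$ is connective.
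The cofiber of $\Psi(\HC^+_\kk(R)) \to \Psi(\HC_\kk(R))$ is the constant family $N^\vee$, whose homotopy groups lie in degrees $\le -2$.
This proves the last claim.
\end{proof}

By the lemma, the anima of maps $\kk \otimes N \to \HC^+_\kk(R)$ in $\Mod_\kk$ is contractible.
So the cyclic transfer descends uniquely to a map $\phi^* \colon \HC^+_\kk(S) \to \HC^+_\kk(R)$.

Let $W$ be the graded dual of $\pi_* \Kbar$, so that $\Psi(\kk \otimes W) \simeq \Kbar_B$.
We also write $\beta \colon \kk \otimes W \to \kk$ for the map, unique up to homotopy, that $\Psi$ sends to $\beta \colon \QQ_B \to \Kbar_B$.
On the generator $w_i$ of degree $4i+1$ it is given by the class $\beta_i$.

\begin{theorem} \label{thm:A}
Let $\kk \to R \xrightarrow{\phi} S$ model $X \xrightarrow{f} Y \xrightarrow{p} B$ as in Convention~\ref{conv:models}.
Assume that the fiber of $f$ is compact and that the fibers of $p$ and $pf$ are simply connected.
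Then the transfer $f^* \colon \A_B(Y) \to \A_B(X)$ is modeled by the map of modules of finite homotopical type
\[
\begin{pmatrix} \phi^* & u \circ \beta \\ 0 & \chi \end{pmatrix}
\colon \HC^+_\kk(S) \oplus (\kk \otimes W) \longrightarrow \HC^+_\kk(R) \oplus (\kk \otimes W).
\]
If $G$ is trivial, then $\beta = 0$.
\end{theorem}

\begin{proof}
The fiber of $f$ is connected, being the fiber of a map of simply connected animas.
By Corollary~\ref{cor:HC} and Lemma~\ref{lemma:plus}, applied to $p$ and to $pf$, the map $\phi^* \colon \HC^+_\kk(S) \to \HC^+_\kk(R)$ models $\tau_{\ge 0} f^*$.
By naturality of $\kappa$ for the map $p$, the map $u$ models $\epsilon$.
So $\Psi$ takes the displayed matrix to the one of Proposition~\ref{prop:matrix}.

If $G$ is trivial, then $\pi_1(Y)$ acts nilpotently on each $H_j(F;\ZZ)$, as in the proof of Theorem~\ref{thm:equivariant}.
Hence each $\mathcal H_j$ has a finite filtration with constant quotients.
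By additivity $h$ is pulled back from $\K_0(\ZZ)$, and so $\beta = 0$.
\end{proof}

For $Y = B$ it follows that the A-theory Euler characteristic $\Sph_B \to \A_B(X)$ is modeled by
\[ (\tr, \beta) \colon \HC^+_\kk(S) \oplus (\kk \otimes W) \longrightarrow \kk , \]
where the first component is induced by the map of Theorem~\ref{thm:Euler}.
We finish with two examples.

\begin{example} \label{ex:Borel}
Let $F$ be a wedge of $n$ spheres of dimension $d \ge 2$.
Let $Y = B$ be the classifying space of its pointed self-equivalences, and $X \to B$ the universal fibration.
We can take $G = \pi_1(B) = \mathrm{GL}_n(\ZZ)$.
The universal cover of $B$ is rationally $(d-1)$-connected, so $H^j(G;\QQ) \to H^j(B;\QQ)$ is injective for $j < d$.
Up to sign, $\beta_i$ is the pullback of the Borel class of the standard representation.
It is thus nonzero when $d > 4i+1$ and $n$ is large.
So the off-diagonal entry in Theorem~\ref{thm:A} cannot be omitted.
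\end{example}

\begin{example}
Let $B = *$, and let $f$ be the map $\B S^1 \to \B S^3$, whose fiber is $S^2$.
It is modeled by $\QQ[x] \to \QQ[y]$, $x \mapsto y^2$, with $y$ in degree $2$.
The cohomology of $\HC^+_\QQ(\QQ[y])$ has as a basis the images of the Hochschild classes $y^i$ for $i \ge 0$, and similarly for $\QQ[x]$.
The Hochschild homology transfer of these classes is computed in \cite[Example~4.6.5]{NS1}, recovering a result of \cite{LM}.
By Theorem~\ref{thm:A}, the dual of the transfer $\pi_* \A(\B S^3)_\QQ \to \pi_* \A(\B S^1)_\QQ$ is therefore
\[ \QQ[y] \oplus W \longrightarrow \QQ[x] \oplus W, \qquad y^{2i} \mapsto 2x^i, \qquad y^{2i+1} \mapsto 0, \qquad w_i \mapsto 2 w_i . \]
\end{example}

\end{document}
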